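\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}

\title[Li--Yau inequalities of higher order]{Li--Yau inequalities of higher order under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Li--Yau inequality, Harnack inequality, heat equation, log-convexity, heat kernel, Ricci curvature}

\begin{document}

\begin{abstract}
The Li--Yau inequality bounds the first time derivative of a positive solution $u$ of the heat equation from below. We show that a lower Ricci bound controls the time derivatives of every order in the same way. On $\R^n$, the function $\log(t^{n/2}u)$ is convex in $1/t$. We prove that the differential form of this property holds on every complete manifold with nonnegative Ricci curvature up to a logarithmic term, and we construct a positively curved surface on which the logarithm is needed. The proof compares two copies of the solution whose clocks run at different speeds. As an application, the heat kernel satisfies $t\partial_t\log p_t=d^2/4t+O(\log(2+d^2/4t))$, with a constant depending only on the dimension and an error of optimal order.
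\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a complete, connected Riemannian manifold of dimension $n$ without boundary. A fundamental fact about the heat equation
\begin{equation}\label{eq:heat}
\partial_tu=\Delta u\qquad\text{in }M\times(0,\infty)
\end{equation}
is the theorem of Li and Yau \cite{LY}: if $\Ric\ge0$, then every positive solution satisfies
\begin{equation}\label{eq:LY}
|\nabla\log u|^2\le\partial_t\log u+\frac n{2t}.
\end{equation}
Integration along geodesics gives the Harnack inequality
\begin{equation}\label{eq:harnack}
u(y,s)\le u(x,t)\Big(\frac ts\Big)^{n/2}\exp\frac{d(x,y)^2}{4(t-s)},\qquad 0<s<t.
\end{equation}
In particular, $t^{n/2}u$ is nondecreasing in time. On $\R^n$, this monotonicity is only the first of a sequence of inequalities. There, $t^{n/2}u(x,t)$ is the Laplace transform of a positive measure in the variable $1/t$. Its logarithm is therefore convex in $1/t$, that is,
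\begin{equation}\label{eq:euclid}
\partial_t\big(t^2\partial_t\log u\big)\ge-\frac n2,
\end{equation}
with equality for the Gaussian kernel. The explicit kernel also shows that $t^k\partial_t^ku/u$ is bounded from below for every $k$.

This paper determines to what extent these inequalities survive on a manifold about which only a lower Ricci bound is known. The usual proof of \eqref{eq:LY} does not extend. The function $\partial_t^2\log u$ contains four space derivatives of $u$, and Bochner's formula for derivatives beyond the first involves the full curvature tensor and its derivatives.

The many refinements of \eqref{eq:LY}, such as \cite{BBG,BQ,Davies,LX,YZ,Zhang}, remain of first order in time. Hamilton's matrix inequality \cite{Hamilton} assumes nonnegative sectional curvature and parallel Ricci curvature. The estimates of Hsu \cite{Hsu} and of Stroock and Turetsky \cite{ST} for higher logarithmic derivatives of the heat kernel concern compact manifolds, and their constants depend on much more than a Ricci bound. The time derivatives of the heat kernel obey Gaussian bounds in great generality \cite{Grigoryan}, but these bounds are not comparable to the kernel itself. Closest to our question is the work of Lin and Zhang \cite{LZ}, who showed that nonnegative \emph{ancient} solutions are completely monotone in backward time when $\Ric\ge0$; see also \cite{Mosconi}. We know of no earlier analogue of \eqref{eq:euclid} for general positive solutions under a Ricci bound, nor of a place where one is formally conjectured.

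\bigskip

We write $r_+=\max\{r,0\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\Ric\ge0$. Then every positive solution $u$ of \eqref{eq:heat} satisfies
\begin{equation}\label{eq:main}
\partial_t\big(t^2\partial_t\log u\big)\ge-n\Big[2+\log\Big(1+\frac{2t}n(\partial_t\log u)_+\Big)\Big]
\end{equation}
in $M\times(0,\infty)$.
\end{theorem}

The left-hand side equals $t^2\partial_t^2\log u+2t\partial_t\log u$, and the Gaussian kernel shows that the coefficient $2$ cannot be lowered. We shall see in Theorem \ref{thm:optimal} that the logarithm cannot be replaced by any function of slower growth.

To treat negative lower bounds at the same time, we use the Li--Yau inequality in the form
\begin{equation}\label{eq:LYgen}
|\nabla\log u|^2\le\alpha\,\partial_t\log u+\frac m{2t}+c.
\end{equation}

\begin{definition}
A triple $(\alpha,m,c)$ with $\alpha\ge1$, $m>0$ and $c\ge0$ is \emph{admissible} if \eqref{eq:LYgen} holds for all positive solutions of \eqref{eq:heat}. A solution is \emph{regular} if it has the form $u=\varepsilon+P_tf$, where $P_t$ is the heat semigroup, $\varepsilon>0$ and $0\le f\in C_c^\infty(M)$.
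\end{definition}

If $\Ric\ge0$, then $(1,n,0)$ is admissible. If $\Ric\ge-K$ with $K\ge0$, then by \cite[Section 5.3]{Davies} so is
\begin{equation}\label{eq:davies}
\Big(\alpha,\ n\alpha^2,\ \frac{n\alpha^2K}{4(\alpha-1)}\Big)\qquad\text{for every }\alpha>1.
\end{equation}
Thus Theorem \ref{thm:main} is a special case of the next statement.

\begin{theorem}\label{thm:general}
Suppose that $\Ric$ is bounded from below and that $(\alpha,m,c)$ is admissible. Let $u$ be a positive solution of \eqref{eq:heat} and set $\tau=\frac t2\big((\alpha+1)\partial_t\log u+c\big)$. Then
\begin{equation}\label{eq:general}
t^2\partial_t^2\log u\ge-2\tau-m\Big[2+\log\Big(1+\frac{2\tau_+}m\Big)\Big].
\end{equation}
\end{theorem}

We obtain this by differentiating an inequality between the values of $u$ at two times. It suffices to prove that inequality for regular solutions.

\begin{theorem}\label{thm:speeds}
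Suppose that $\Ric$ is bounded from below and that $(\alpha,m,c)$ is admissible. Let $u$ be a regular solution, $v=\log u$, and $(x,t)\in M\times(0,\infty)$. Set $T=\partial_tv(x,t)$ and
\begin{equation}\label{eq:kappa}
\kappa(s)=2(\alpha+1)T+2c+\frac m{2s}+\frac m{2(t-s)},\qquad0<s<t.
\end{equation}
Then $\kappa\ge0$. Moreover, if $\vartheta:[0,t]\to(0,\infty)$ is smooth and $t'=\int_0^t\vartheta\dd s$, then
\begin{equation}\label{eq:speeds}
v(x,t')\ge v(x,t)+(t'-t)T-\int_0^t\frac{(\vartheta-1)^2}{4\vartheta}\,\kappa\dd s.
\end{equation}
\end{theorem}

\begin{remark}
The function $\vartheta$ is the speed of a second clock. A comparison of two times that advance at different rates, with differentiation left to the end, also underlies the multi-point maximum principle of Andrews, Hauer and Slegers \cite{AHS}. We keep the two spatial points together and, instead of locating an extremum, average over a Schr\"odinger bridge. The quantity $T$ is the conserved energy of this bridge. Its role in the time dependence of the entropic cost was studied by Conforti and Tamanini \cite{CT}. For symmetric substochastic matrices, Sa\u{g}lam \cite{Saglam} proved a weak log-convexity in discrete time by an entropic comparison of walks of different lengths.
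\end{remark}

Integrating \eqref{eq:main} yields a Harnack inequality at three times, analogous to Hadamard's three circles theorem.

\begin{corollary}\label{cor:three}
Suppose that $\Ric\ge0$. Let $0<\varepsilon\le1$ and $N=n\big(3+\log\frac2\varepsilon\big)$. For every positive solution $u$ and every $x\in M$, the function $\log(t^Nu(x,t))$ is convex in $t^{-1-\varepsilon}$. That is,
\[
t^Nu(x,t)\le\big(t_1^Nu(x,t_1)\big)^{\theta}\big(t_2^Nu(x,t_2)\big)^{1-\theta}
\]
whenever $0<\theta<1$ and $t^{-1-\varepsilon}=\theta t_1^{-1-\varepsilon}+(1-\theta)t_2^{-1-\varepsilon}$.
\end{corollary}

The lower bounds for the higher derivatives of $u$ also carry over from $\R^n$. Their proof iterates the Li--Yau inequality, as in \cite{LZ}.

\begin{theorem}\label{thm:all}
Suppose that $\Ric\ge-K$ with $K\ge0$. For every $k\ge1$, there is a constant $C=C(n,k)$ such that every positive solution $u$ of \eqref{eq:heat} satisfies
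\[
\Delta^ku=\partial_t^ku\ge-C\Big(K+\frac1t\Big)^ku.
\]
\end{theorem}

We apply these results to the heat kernel $p_t(x,y)$. Throughout, we write
\[
\lambda=\frac{d(x,y)^2}{4t}.
\]
When $\Ric\ge0$, it is known that $t|\nabla\log p_t|^2\le C(1+\lambda)$; see \cite{Kotschwar,SZ}. We obtain the Euclidean leading term with a logarithmic error. The estimates hold at all scales, including on the cut locus, and need no lower volume bound.

\begin{theorem}\label{thm:kernel}
Suppose that $\Ric\ge0$. There is a constant $C=C(n)$ such that
\begin{align}
|t\,\partial_t\log p_t(x,y)-\lambda|&\le C\log(2+\lambda),\label{eq:ker1}\\
t\,|\nabla_x\log p_t(x,y)|^2&\le\lambda+C\log(2+\lambda)\label{eq:ker2}
\end{align}
for all $x,y\in M$ and $t>0$. In addition, for every $k\ge1$,
\begin{equation}\label{eq:ker3}
\frac{t^k|\partial_t^kp_t|}{p_t}\le C(n,k)(1+\lambda)^k,\qquad
\lim_{\lambda\to\infty}\frac{t^k\partial_t^kp_t}{\lambda^kp_t}=1,
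\end{equation}
where the limit is uniform over all $x,y,t$ and all such $n$-manifolds $M$.
\end{theorem}

Finally, the logarithms in \eqref{eq:main} and \eqref{eq:ker1} are really present.

\begin{theorem}\label{thm:optimal}
For every $n\ge2$, there are a complete $n$-manifold $M$ with nonnegative sectional curvature, a point $o\in M$ and constants $c_0,R_0>0$ with the following property. For every $R\ge R_0$, there are a point $x$ with $d(o,x)=R$ and times $t_1,t_2\in[c_0R,R/c_0]$ such that $u(\cdot,t)=p_t(o,\cdot)$ satisfies
\[
\partial_t\big(t^2\partial_t\log u\big)(x,t_1)\le-c_0\log R,\qquad
\Big|t_2\,\partial_t\log u(x,t_2)-\frac{R^2}{4t_2}\Big|\ge c_0\log R.
\]
\end{theorem}

At these times, $\lambda$ is comparable to $R$, and by \eqref{eq:ker1} so is $t\partial_t\log u$. Hence the Euclidean inequality \eqref{eq:euclid} fails on $M$, whichever constant replaces $n/2$. We determine the optimal order of the error terms in \eqref{eq:main} and \eqref{eq:ker1}, but not the best constants in front of them.

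Section \ref{sec:second} contains the proofs of the second-order inequalities, and Section \ref{sec:higher} treats derivatives of higher order. The heat kernel is studied in Section \ref{sec:kernel}. The example of Theorem \ref{thm:optimal} is constructed in Section \ref{sec:optimal}.

\section{The second-order case}\label{sec:second}

\subsection{Proofs of Theorems \ref{thm:general} and \ref{thm:speeds}}

We use the following standard facts, valid when $M$ is complete and $\Ric\ge-K$.
\begin{enumerate}
\item The heat kernel has total mass one, and bounded solutions of the Cauchy problem are unique. Also, $|\nabla P_tf|\le e^{Kt}\|\nabla f\|_\infty$ for $f\in C_c^\infty(M)$; see \cite{BGL}.
\item Nonnegative solutions of the Cauchy problem are unique \cite{Donnelly,LY}. Hence every positive solution satisfies $u(\cdot,\sigma+t)=P_tu(\cdot,\sigma)$ for $\sigma>0$.
\item If $X$ is a smooth vector field such that $|X|$ and $\operatorname{div}X$ are integrable, then $\int_M\operatorname{div}X=0$; see \cite{Gaffney}.
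\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:speeds}]
Write $u=\varepsilon+P_tf$, so that $\partial_tu=P_t\Delta f$. By (1), the functions $v$, $\nabla v$ and $\partial_tv$ are bounded on bounded time intervals. So is $\Delta v$, because
\begin{equation}\label{eq:v}
\partial_tv=\Delta v+|\nabla v|^2.
\end{equation}
Set $\gamma(s)=\frac m{2s}+c$.

We first check that the heat kernel is integrable enough for the integrations by parts below. Let $g(\sigma)=p_\sigma(x,\cdot)$. By \eqref{eq:LYgen},
\begin{equation}\label{eq:g}
0\le\frac{|\nabla g|^2}g\le\alpha\,\partial_\sigma g+\gamma(\sigma)g.
\end{equation}
Thus $e^{\Gamma(\sigma)/\alpha}g$ is nondecreasing in $\sigma$, where $\Gamma'=\gamma$. We apply Fatou's lemma to its difference quotients and use $\int_Mg=1$. This shows that the right-hand side of \eqref{eq:g} has integral at most $\gamma(\sigma)$. Therefore $\Delta g=\partial_\sigma g$ and $|\nabla g|^2/g$ are integrable, and by the Cauchy--Schwarz inequality so is $|\nabla g|$.

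Now fix $0<s<t$, and abbreviate $u=u(\cdot,s)$, $v=v(\cdot,s)$ and $g=g(t-s)$. The formula
\[
\E_s[h]=\frac1{u(x,t)}\int_Mh\,u\,g
\]
defines the expectation with respect to a probability measure on $M$. Applying (3) to $u\nabla g$ and to $g\nabla u$, we find
\[
\int_Mu\,\Delta g=-\int_M\langle\nabla u,\nabla g\rangle=\int_Mg\,\Delta u=\partial_tu(x,t).
\]
After division by $u(x,t)$, this reads
\begin{equation}\label{eq:energy}
\E_s\Big[\frac{\Delta g}g\Big]=-\E_s\big[\langle\nabla v,\nabla\log g\rangle\big]=\E_s[\partial_tv]=T.
\end{equation}
We combine \eqref{eq:energy} with \eqref{eq:LYgen}, applied to both $u$ and $g$. For the vector field $\Xi=\nabla v-\nabla\log g$, we obtain
\begin{equation}\label{eq:Xi}
\E_s\big[|\Xi|^2\big]\le\big(\alpha T+\gamma(s)\big)+2T+\big(\alpha T+\gamma(t-s)\big)=\kappa(s).
\end{equation}
In particular, $\kappa\ge0$.

Next, let $\phi(s)=\int_0^s\vartheta$ and define
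\[
Z(y,s)=v(y,\phi(s))-v(y,s),\qquad(y,s)\in M\times[0,t].
\]
Let $L=\Delta+2\langle\nabla v(\cdot,s),\nabla\,\cdot\,\rangle$. Equation \eqref{eq:v} at time $\phi(s)$ gives
\[
(\partial_tv)(\cdot,\phi(s))=\partial_tv+LZ+|\nabla Z|^2,
\]
where the right-hand side is evaluated at time $s$. Consequently,
\begin{equation}\label{eq:Z}
(\partial_s-L)Z=(\vartheta-1)(\partial_tv+LZ)+\vartheta|\nabla Z|^2.
\end{equation}
The function $uZ$ is bounded and vanishes at $s=0$, and $(\partial_s-\Delta)(uZ)=u\,(\partial_s-L)Z$ is bounded. By (1), Duhamel's formula applies and yields
\begin{equation}\label{eq:duhamel}
v(x,t')-v(x,t)=Z(x,t)=\int_0^t\E_s\big[(\partial_s-L)Z\big]\dd s.
\end{equation}
Applying (3) to $ug\nabla Z$ gives $\E_s[\Delta Z]=-\E_s[\langle\nabla Z,\nabla v+\nabla\log g\rangle]$, and hence
\[
\E_s[LZ]=\E_s\big[\langle\nabla Z,\Xi\rangle\big].
\]
We insert this into \eqref{eq:Z}, complete the square, and use \eqref{eq:energy} and \eqref{eq:Xi}:
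\begin{align*}
\E_s\big[(\partial_s-L)Z\big]&=(\vartheta-1)T+\E_s\big[(\vartheta-1)\langle\nabla Z,\Xi\rangle+\vartheta|\nabla Z|^2\big]\\
&\ge(\vartheta-1)T-\frac{(\vartheta-1)^2}{4\vartheta}\,\kappa(s).
\end{align*}
Since $\int_0^t(\vartheta-1)\dd s=t'-t$, inequality \eqref{eq:speeds} follows from \eqref{eq:duhamel}.
\end{proof}

Optimising the clock leads to an elementary integral.

\begin{lemma}\label{lem:D}
For $q>-1$, let
\[
D(q)=\int_0^1\frac{1-z^2}{1+q(1-z^2)}\dd z.
\]
Then $1/D(q)\le q+2+\log(1+q_+)$.
\end{lemma}

\begin{proof}
The function $w\mapsto w/(1+qw)$ is increasing on $[0,1]$. If $q\le0$, it is also convex. Since $1-z^2$ has mean $2/3$, Jensen's inequality then gives $1/D(q)\le q+\frac32$.

If $q>0$, put $\ell=\log(1+q)$. As $1-z^2\ge1-z$, we have
\[
D(q)\ge\int_0^1\frac w{1+qw}\dd w=\frac{q-\ell}{q^2}.
\]
The inequality $q^2\le(q-\ell)(q+\ell+2)$ is equivalent to $\ell+\ell^2/2\le q$, which holds because $q=e^\ell-1$.
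\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume first that $u$ is regular. Fix $(x,t)$ and put $q_0=2\tau/m$. In the variable $z\in(-1,1)$ given by $s=t(1+z)/2$, the function \eqref{eq:kappa} is $\kappa_{q_0}$, where
\[
\kappa_q=\frac{2m}t\Big(q+\frac1{1-z^2}\Big).
\]
Since $\kappa\ge0$, we have $q_0\ge-1$. Take any $q>q_0$. Then $\kappa_q>\kappa$, the function $1/\kappa_q$ extends smoothly to $[0,t]$, and
\[
J:=\int_0^t\frac{\mathrm ds}{\kappa_q}=\frac{t^2}{2m}D(q).
\]
Let $\eta=1/(J\kappa_q)$, so that $\int_0^t\eta\dd s=1$ and $\int_0^t\eta^2\kappa_q\dd s=1/J$. For small $h$ of either sign, we use \eqref{eq:speeds} with $\vartheta=1+h\eta$. This gives
\[
v(x,t+h)-v(x,t)-h\,\partial_tv(x,t)\ge-\frac{h^2}4\int_0^t\frac{\eta^2\kappa_q}{1+h\eta}\dd s=-\frac{h^2}{4J}+O(|h|^3).
\]
Therefore
\[
t^2\partial_t^2v(x,t)\ge-\frac{t^2}{2J}=-\frac m{D(q)}.
\]
We apply Lemma \ref{lem:D} and let $q\downarrow q_0$ to obtain \eqref{eq:general}.

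Now let $u$ be any positive solution and let $\sigma>0$. Choose $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\uparrow1$. By (2) and monotone convergence, the regular solutions
\[
u_j=\frac1j+P_t\big(\chi_ju(\cdot,\sigma)\big)
\]
converge to $u(\cdot,\sigma+t)$. The convergence is locally uniform by Dini's theorem, and it holds locally in $C^\infty$ by interior parabolic estimates. Hence $u(\cdot,\sigma+t)$ satisfies \eqref{eq:general}. Letting $\sigma\to0$ completes the proof.
\end{proof}

\subsection{The Harnack inequality at three times}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Let $v=\log u$ and $q=\frac{2t}n\partial_tv$. By \eqref{eq:LY}, $q\ge-1$, so $q_+\le q+1$. For $\delta=\varepsilon/2$, the inequality $\log r\le r-1$ with $r=\delta(1+q_+)$ gives
\[
\log(1+q_+)\le\delta q_++\log\frac1\delta\le\delta q+1+\log\frac1\delta.
\]
Thus \eqref{eq:main} implies $\partial_t(t^2\partial_tv)+\varepsilon t\partial_tv+N\ge0$. The function $w=v+N\log t$ therefore satisfies
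\begin{equation}\label{eq:convex}
t^{-\varepsilon}\partial_t\big(t^{2+\varepsilon}\partial_tw\big)=\partial_t(t^2\partial_tv)+\varepsilon t\partial_tv+(1+\varepsilon)N\ge0.
\end{equation}
This is equivalent to the convexity of $w$ in $t^{-1-\varepsilon}$.
\end{proof}

\section{The higher-order case}\label{sec:higher}

The operator $\partial_t$ commutes with the heat equation. We can therefore apply the Li--Yau inequality repeatedly, giving up a short interval of time at each step.

\begin{lemma}\label{lem:monotone}
Suppose that $\Ric\ge-1$. Let $l\ge1$ and $a=(2l+1)n$. If $u$ is a positive solution of \eqref{eq:heat} and $x\in M$, then $U(t)=e^{at}u(x,t)$ satisfies
\[
U^{(j)}(t)\ge0\qquad\text{for }0\le j\le l\text{ and }t\ge\tfrac12.
\]
\end{lemma}

\begin{proof}
Let $w\ge0$ solve the heat equation for $t>\sigma$. We apply \eqref{eq:LYgen} to $w+\varepsilon$, with the triple \eqref{eq:davies} for $\alpha=2$ and $K=1$, and let $\varepsilon\to0$. This gives
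\[
\partial_tw\ge-\Big(\frac n{t-\sigma}+\frac n2\Big)w.
\]
Hence $(\partial_t+a)w$ is a nonnegative solution for $t\ge\sigma+\frac1{2l}$. By induction, $(\partial_t+a)^ju\ge0$ for $t\ge\frac j{2l}$. It remains to note that $U^{(j)}=e^{at}(\partial_t+a)^ju$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Given $t$, let $t_0=\min\{t,1/K\}$, with $t_0=t$ if $K=0$. We restrict $u$ to times larger than $t-t_0$ and rescale parabolically by $t_0$. Since $1/t_0\le K+1/t$, it suffices to prove $\partial_t^ku(x,1)\ge-Cu(x,1)$ when $\Ric\ge-1$.

Apply Lemma \ref{lem:monotone} with $l=k+1$. Both $U$ and $U^{(k)}$ are nonnegative and nondecreasing on $I=[\frac12,1]$, so their supremum norms on $I$ are attained at $t=1$. The standard interpolation inequality
\[
\max_{0\le j<k}\|U^{(j)}\|_{L^\infty(I)}\le\delta\|U^{(k)}\|_{L^\infty(I)}+C(k,\delta)\|U\|_{L^\infty(I)},\qquad\delta>0,
\]
therefore becomes the pointwise estimate
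\[
0\le U^{(j)}(1)\le\delta\,U^{(k)}(1)+C(k,\delta)\,U(1),\qquad0\le j<k.
\]
On the other hand,
\begin{equation}\label{eq:binomial}
e^a\,\partial_t^ku(x,1)=\sum_{j=0}^k\binom kj(-a)^{k-j}U^{(j)}(1).
\end{equation}
The coefficients in this sum have absolute values adding up to $(1+a)^k$. If we choose $\delta=(1+a)^{-k}$, the term with $j=k$ absorbs all multiples of $U^{(k)}(1)$. The sum is then at least $-(1+a)^kC(k,\delta)U(1)$, as required.
\end{proof}

\section{Time derivatives of the heat kernel}\label{sec:kernel}

In this section, $\Ric\ge0$, and $V(x,r)$ is the volume of the ball $B(x,r)$. Unless stated otherwise, $C$ depends only on $n$. We need Gaussian bounds with the exact constant $4$ and a polynomial correction. Such bounds are known, and we include the short argument for completeness.

\begin{lemma}\label{lem:gauss}
For all $x,y\in M$ and $t>0$,
\[
\big|\log\big(V(x,\sqrt t)\,p_t(x,y)\big)+\lambda\big|\le C\log(2+\lambda).
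\]
\end{lemma}

\begin{proof}
Write $d=d(x,y)$. For the lower bound, take $s=t/(2+\lambda)$, so that $d^2/(4(t-s))\le\lambda+1$. By \eqref{eq:harnack} and the bound $p_s(x,x)\ge1/(CV(x,\sqrt s))$ from \cite{LY},
\[
p_t(x,y)\ge(2+\lambda)^{-n/2}e^{-\lambda-1}p_s(x,x)\ge\frac{(2+\lambda)^{-n/2}e^{-\lambda}}{C\,V(x,\sqrt t)}.
\]

For the upper bound, take $r=\sqrt t/(1+\sqrt\lambda)$. Two applications of \eqref{eq:harnack} give $p_t(x,y)\le Cp_{t+2r^2}(x',y')$ for all $x'\in B(x,r)$ and $y'\in B(y,r)$. We average over these balls and use the Davies--Gaffney inequality \cite{DaviesDG},
\[
\int_E\int_Fp_s\le\sqrt{|E||F|}\;e^{-d(E,F)^2/4s}.
\]
Since $dr\le2t$ and $\lambda r^2\le t$, we have
\[
\frac{(d-2r)_+^2}{4(t+2r^2)}\ge\lambda-\frac{2\lambda r^2}t-\frac{dr}t\ge\lambda-4.
\]
Thus $p_t(x,y)\le Ce^{-\lambda}\big(V(x,r)V(y,r)\big)^{-1/2}$. By the Bishop--Gromov inequality, both volumes are at least $\big(r/(d+\sqrt t)\big)^nV(x,\sqrt t)$. The claim follows because $(d+\sqrt t)/r\le C(2+\lambda)$.
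\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
By scaling, we may take $t=1$, so that $\lambda=d(x,y)^2/4$. Set $\ell=\log(2+\lambda)$ and, for $s\in[\frac12,2]$,
\[
f(s)=\log p_s(x,y)+\frac\lambda s+\log V(x,1),\qquad z(s)=s^2f'(s)=s^2\partial_s\log p_s-\lambda.
\]
Lemma \ref{lem:gauss} and volume doubling give $|f|\le C\ell$. Theorem \ref{thm:main} gives
\[
z'\ge-C\big(\ell+\log(1+|z|)\big).
\]
Let $Z=|z(1)|$ and suppose that $Z\ge C_1\ell$. If $C_1=C_1(n)$ is large enough, then $z'>-Z/2$ wherever $|z|\le Z$. There are two cases.

If $z(1)=Z$, then $z$ needs more than a unit of time to fall from $Z$ to $Z/2$. Hence $z\ge Z/2$ on $[1,2]$, and $f(2)-f(1)\ge Z/4$. If $z(1)=-Z$, the same reasoning gives $z\le-Z/2$ on $[\frac12,1]$, and $f(\frac12)-f(1)\ge Z/2$. In both cases, $Z\le C\ell$. This proves \eqref{eq:ker1}, and \eqref{eq:ker2} follows from \eqref{eq:ker1} and \eqref{eq:LY}.

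To prove \eqref{eq:ker3}, we apply Lemma \ref{lem:monotone} with $l=k+2$ to $U(s)=e^{as}p_s(x,y)$. Constants may now depend on $k$. By \eqref{eq:ker1},
\begin{equation}\label{eq:logU}
(\log U)'(s)=\frac\lambda{s^2}+O(\ell)\qquad\text{for }s\ge\tfrac12.
\end{equation}
Let $h=1/(1+\lambda)$ and $0\le j\le k$. Since $U^{(j)}$ is nondecreasing, $h^jU^{(j)}(1)$ is at most the $j$th forward difference of $U$ at $1$ with step $h$. Hence, by \eqref{eq:logU},
\[
0\le h^jU^{(j)}(1)\le2^jU(1+jh)\le CU(1).
\]
Together with \eqref{eq:binomial}, this gives the first part of \eqref{eq:ker3}.

For the second part, consider any sequence of manifolds and points along which $\lambda\to\infty$. By \eqref{eq:logU}, the functions $\sigma\mapsto U(1+\sigma/\lambda)/U(1)$ converge to $e^\sigma$ for each $\sigma\in\R$. These functions and their first $k$ derivatives are convex on $[-\lambda/2,\infty)$. When differentiable convex functions converge pointwise to a differentiable function, their derivatives converge too. By induction, $U^{(j)}(1)/(\lambda^jU(1))\to1$ for $j\le k$, and \eqref{eq:binomial} completes the proof.
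\end{proof}

\section{Optimality of the logarithm}\label{sec:optimal}

We perturb a paraboloid-like surface so that some meridians become slightly longer than others. At distance $R$ from the tip and at times comparable to $R$, every dyadic scale between $1$ and $R$ then contributes equally to $\log p_t$.

\subsection{The surface}

In polar coordinates $(r,\theta)$ on $\R^2$, let
\[
B(r)=\frac r{(1+r^2)^{1/4}}.
\]
The metric $\mathrm dr^2+B^2\mathrm d\theta^2$ is smooth and complete, with Gauss curvature
\[
K_0=-\frac{B''}B=\frac{6+r^2}{4(1+r^2)^2}\ge\frac1{4(1+r^2)}.
\]
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $\omega\ge0$ be a smooth function on the circle that vanishes on an arc around $\theta=0$ but does not vanish identically. Let $\Sigma$ be $\R^2$ with the complete metric
\[
A^2\mathrm dr^2+B^2\mathrm d\theta^2,\qquad A=1+\frac{\chi(r)\,\omega(\theta)}r.
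\]
Its Gauss curvature is
\[
\frac{K_0}{A^2}+\frac{B'\,\partial_rA}{A^3B}-\frac{\partial_\theta^2A}{AB^2}.
\]
The last two terms vanish for $r\le1$ and are bounded by $C\|\omega\|_{C^2}\,r^{-2}$ for $r\ge1$. We take $\|\omega\|_{C^2}$ so small that the curvature is positive everywhere.

Let $o$ be the origin and let $x_R$ be the point $(r,\theta)=(R,0)$. Since $A\ge1$, with equality on $\{\theta=0\}$, we have $d(o,x_R)=R$.

For $Y>0$, let $E(Y)$ be the lowest eigenvalue of $-\partial_\theta^2+2Y^2\omega$ on the circle, and set
\[
\beta(Y)=\frac{E(Y)}{2Y}.
\]
We have $E(Y)>0$. Also, $E(Y)$ is at most the first Dirichlet eigenvalue of the arc on which $\omega$ vanishes. Thus $\beta$ is positive and tends to zero at infinity. A positive concave function on $(0,\infty)$ is nondecreasing, so
\begin{equation}\label{eq:beta}
\beta\text{ is neither concave nor constant on }(0,\infty).
\end{equation}

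\subsection{Asymptotics of the heat kernel}

\begin{lemma}\label{lem:asymp}
Let $f_R(t)=\log p_t(o,x_R)+R^2/(4t)$ on $\Sigma$. Then, for every $Y>0$,
\[
\lim_{R\to\infty}\frac{f_R(R/2Y)}{\log R}=-\frac34-\beta(Y).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $Y$. The resolvent kernel
\[
G(x)=\int_0^\infty e^{-Y^2t}p_t(o,x)\dd t
\]
is positive and solves $\Delta G=Y^2G$ away from $o$. By Lemma \ref{lem:gauss}, it tends to zero at infinity. We evaluate $G(x_R)$ in two ways.

First, let $\psi>0$ be an eigenfunction for $E(Y)$ and put $\varphi_b=e^{-Yr}r^{-b}\psi(\theta)$. The Laplacian of $\Sigma$ is
\[
\Delta=\frac1{A^2}\Big(\partial_r^2+\Big(\frac{B'}B-\frac{\partial_rA}A\Big)\partial_r\Big)+\frac1{B^2}\Big(\partial_\theta^2+\frac{\partial_\theta A}A\partial_\theta\Big).
\]
As $r\to\infty$, we have $A^{-2}=1-2\omega/r$, $B'/B=1/(2r)$ and $B^{-2}=1/r$, each up to an error $O(r^{-2})$. Moreover, $\partial_rA=O(r^{-2})$ and $\partial_\theta A=O(r^{-1})$. Therefore
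\begin{align*}
\frac{(\Delta-Y^2)\varphi_b}{\varphi_b}&=\frac1r\Big(2Yb-\frac Y2-2Y^2\omega+\frac{\psi''}\psi\Big)+O(r^{-2})\\
&=\frac{2Y}r\Big(b-\frac14-\beta(Y)\Big)+O(r^{-2}).
\end{align*}
Outside a compact set, $\varphi_b$ is thus a supersolution of $\Delta\varphi=Y^2\varphi$ if $b<\frac14+\beta(Y)$, and a subsolution if $b>\frac14+\beta(Y)$. Both $G$ and $\varphi_b$ vanish at infinity. By the maximum principle, $G\le C_b\varphi_b$ for large $r$ in the first case, and $G\ge\varphi_b/C_b$ in the second. Hence
\begin{equation}\label{eq:G1}
\log G(x_R)=-YR-\Big(\frac14+\beta(Y)+o(1)\Big)\log R.
\end{equation}

Second, let $t_*=R/2Y$ and substitute $t=t_*e^s$. Since $Y^2t+R^2/(4t)=YR\cosh s$,
\[
G(x_R)=t_*\,e^{-YR+f_R(t_*)}\int_\R\exp\Big(-YR(\cosh s-1)+s+f_R(t_*e^s)-f_R(t_*)\Big)\dd s.
\]
By \eqref{eq:ker1}, for large $R$ and all $s\in\R$,
\[
\big|s+f_R(t_*e^s)-f_R(t_*)\big|\le C\big(|s|\log R+s^2\big).
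\]
As $\cosh s-1\ge s^2/2$, the integral is at most $CR^{-1/2}$ for large $R$. Restricting it to $|s|\le R^{-1/2}$ shows that it is also at least $R^{-1/2}/C$. Thus
\begin{equation}\label{eq:G2}
\log G(x_R)=-YR+f_R(t_*)+\frac12\log R+O(1).
\end{equation}
The lemma follows by comparing \eqref{eq:G1} with \eqref{eq:G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $n=2$ and $M=\Sigma$, and set $h_R(Y)=f_R(R/2Y)/\log R$. In the variable $Y=R/2t$, we have $t\partial_t=-Y\partial_Y$. Hence, at the point $x_R$,
\begin{equation}\label{eq:h}
\begin{split}
t\,\partial_t\log u-\frac{R^2}{4t}&=-Y\,h_R'(Y)\log R,\\
\partial_t\big(t^2\partial_t\log u\big)&=Y^2\,h_R''(Y)\log R.
\end{split}
\end{equation}
By \eqref{eq:beta}, there are $Y_1<Y_2<Y_3$ at which the second divided difference of $\beta$ is positive. In particular, $\beta$ takes different values at two of these points. By Lemma \ref{lem:asymp}, $h_R$ converges to $-\frac34-\beta$ at all three.

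The mean value theorem for divided differences now provides a constant $c_1>0$ with the following property. For every large $R$, the interval $[Y_1,Y_3]$ contains a point where $h_R''\le-c_1$ and a point where $|h_R'|\ge c_1$. In view of \eqref{eq:h}, this proves the theorem for $n=2$.

For $n>2$, take $M=\Sigma\times\R^{n-2}$ with the points $(o,0)$ and $(x_R,0)$. This changes both left-hand sides in \eqref{eq:h} by the constant $-(n-2)/2$, which does not affect the conclusion.
\end{proof}

\begin{remark}
The example also shows that the growth of $N$ in Corollary \ref{cor:three} has the optimal order. Suppose that $\log(t^Nu)$ is convex in $t^{-1-\varepsilon}$ for the solution in Theorem \ref{thm:optimal}. We evaluate \eqref{eq:convex} at $(x,t_1)$, where $t\partial_t\log u\le CR$, and obtain
\[
(1+\varepsilon)N\ge c_0\log R-C\varepsilon R\qquad\text{for all large }R.
\]
If $\varepsilon=0$, no $N$ satisfies this. If $\varepsilon>0$ is small, the choice $R=1/\varepsilon$ gives $N\ge\frac{c_0}2\log\frac1\varepsilon$.
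\end{remark}

\end{document}
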